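\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{A quasi-periodic weak KAM theorem and almost periodic viscosity solutions of Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a Tonelli Hamiltonian on a closed manifold which is quasi-periodic in time with frequencies $(1,\alpha)$. We prove that for almost every $\alpha$ the Hamilton-Jacobi equation has a H\"older continuous quasi-periodic weak KAM solution, and that every viscosity solution is asymptotically almost periodic up to a linear function of time. No smallness or hyperbolicity is assumed. With four or more frequencies both statements fail, even for smooth mechanical Hamiltonians and typical frequencies. For arbitrary almost periodic time dependence, and without convexity, we prove that there is always a solution which is almost periodic up to a function of time alone. We also prove that a contact equation which is non-decreasing in the unknown has an almost periodic solution whenever it has a bounded one.
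\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The motivation of this paper}

Weak KAM theory produces solutions of a Hamilton-Jacobi equation which are as recurrent as the equation itself, and uses them to describe all other solutions. What is known depends on how the Hamiltonian varies in time.

\begin{itemize}
\item Autonomous Hamiltonians:
\begin{itemize}
\item For a Tonelli Hamiltonian $H(x,p)$ on a closed manifold there is a solution of the form $u(x)-\lambda t$, and every solution is asymptotic to one of this form \cite{Fa}.
\item For contact Hamiltonians which decrease in the unknown, Wang, Yan and Zhao found non-trivial time periodic solutions on the circle \cite{WYZ1}. For Hamiltonians $H(p,u)$ on $\T^n$ they determined the periods and constructed almost periodic solutions \cite{WYZ2}. They also pointed out how few results there are on solutions which are almost periodic in time.
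\end{itemize}
\item Time periodic Hamiltonians:
\begin{itemize}
\item There is a solution $u(x,t)-\lambda t$ with $u$ of the same period as $H$ \cite{CIS}. Other solutions need not approach such a solution \cite{FM}. On the circle they become periodic \cite{BR}, while in higher dimension they can be recurrent without being periodic \cite{Ch}.
\end{itemize}
\item Almost periodic Hamiltonians:
\begin{itemize}
\item Approximate correctors exist \cite{I2}, but exact ones can fail to exist \cite{LS}. See \cite{GPT,HTZ} for one-dimensional quasi-periodic media.
\item Almost periodic solutions are known when time enters through an additive term $f(t)$ \cite{BN}. Sinai \cite{Si} treated the \emph{viscous} Burgers equation with quasi-periodic forcing.
\end{itemize}
\end{itemize}

{\it Does the weak KAM theorem remain true when the Hamiltonian is quasi-periodic, or almost periodic, in time?} To our knowledge this was open for general Tonelli Hamiltonians even with two frequencies. The difficulty is a small divisor problem without smoothness. The action per period has to be a coboundary over a rotation, but it is defined by a minimization with long memory. It has corners, so the usual Fourier argument for Diophantine frequencies does not apply.

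We show that the answer depends on the number of frequencies. It is positive for two typical frequencies and negative for four or more. A weaker form of the theorem holds for every almost periodic time dependence.

\subsection{Assumptions and main results}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq1$. Write $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to $0$ in $\T^m$. For $\alpha\in\R^m$ and $\theta\in\T^m$ consider
\begin{equation}\label{E}\tag{E}
\partial_tw+H(x,t,\theta+\alpha t,\partial_xw)=0,\qquad x\in M.
\end{equation}
Here $H(x,t,\theta,p)$ is a $C^2$ function of $(x,p)\in T^*M$ and $(t,\theta)\in\T\times\T^m$ such that
\begin{itemize}
\item[\bf(H1)] $\partial^2_{p}H$ is positive definite;
\item[\bf(H2)] $H$ is superlinear in $p$, uniformly in the other variables;
\item[\bf(H3)] $|\partial_tH|+|\partial_\theta H|\leq C(1+|H|)$ for some constant $C$.
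\end{itemize}

\begin{remark}
After a rescaling of time, every quasi-periodic dependence with $m+1$ frequencies has the form \eqref{E}. The assumptions hold for $\frac12|p|^2+\langle p,b\rangle+V$, where the metric, the vector field $b$ and the potential $V$ are $C^2$ in $(x,t,\theta)$.
\end{remark}

A bounded continuous function $u:M\times\R\to\R$ is \emph{Bohr almost periodic} if for each $\epsilon>0$ the set of $\tau$ with $\sup|u(x,t+\tau)-u(x,t)|\leq\epsilon$ is relatively dense. Our main result is the following.

\begin{theorem}\label{T1}
Assume (H1)--(H3) and $m=1$, and put $\sigma=1/(100n)$. For Lebesgue almost every $\alpha\in\R$ there is $\lambda\in\R$ with the following properties.
\begin{itemize}
\item[(1)] There is a $\sigma$-H\"older function $U:M\times\T\times\T\to\R$ such that, for every $\theta$,
\[
U(x,t,\theta+\alpha t)-\lambda t
\]
is a viscosity solution of \eqref{E} on $M\times\R$.
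\item[(2)] Let $\theta\in\T$, and let $w$ be the viscosity solution of \eqref{E} with any continuous initial datum. Then there is a Bohr almost periodic function $u$ such that $u-\lambda t$ is a viscosity solution of \eqref{E} on $M\times\R$ and
\[
\lim_{t\to+\infty}\|w(\cdot,t)+\lambda t-u(\cdot,t)\|_\infty=0.
\]
\end{itemize}
\end{theorem}

The limit $u$ may have frequencies which $H$ does not have. By \cite{FM,Ch}, this happens even when $H$ is independent of $\theta$.

The second result allows any almost periodic time dependence and needs no convexity. It is stated for the contact equation
\begin{equation}\label{C}\tag{C}
\partial_tw+G(x,t,\partial_xw,w)=0,\qquad x\in\T^n,
\end{equation}
where $G(x,t,p,u)$ is continuous and satisfies:
\begin{itemize}
\item[\bf(G1)] $G$ is almost periodic in $t$, uniformly for $(x,p,u)$ in compact sets, and non-decreasing in $u$;
\item[\bf(G2)] there is $q>1$ such that for each $R$ there are $\Lambda\geq1$ and a modulus $\varpi$ for which, when $|u|\leq R$,
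\begin{gather*}
\Lambda^{-1}|p|^q-\Lambda\leq G(x,t,p,u)\leq\Lambda|p|^q+\Lambda,\\
|G(x,t,p,u)-G(y,t,p,u)|\leq\varpi\big(|x-y|(1+|p|)\big).
\end{gather*}
\end{itemize}

\begin{theorem}\label{T2}
Assume (G1) and (G2).
\begin{itemize}
\item[(1)] If $G$ does not depend on $u$, there are almost periodic functions $v(x,t)$ and $c(t)$ such that $v(x,t)-\int_0^tc(s)\,ds$ is a viscosity solution of \eqref{C} on $\T^n\times\R$.
\item[(2)] Equation \eqref{C} has an almost periodic viscosity solution if and only if it has a bounded viscosity solution on $\T^n\times[0,+\infty)$.
\end{itemize}
The almost periodic functions can be chosen with frequency module contained in that of $G$. Statement (1) also holds for \eqref{E} under (H1)--(H3), for all $m$ and $\alpha$.
\end{theorem}

For instance, differentiating in $x$ shows that the inviscid Burgers equation on the circle, with any smooth quasi-periodic potential force, has a quasi-periodic entropy solution with each prescribed mean.

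In general the function $c(t)$ cannot be replaced by a constant. Call $\alpha\in\R^m$ \emph{non-resonant} if $k\cdot\alpha\notin\Z$ for all $k\in\Z^m\setminus\{0\}$.

\begin{theorem}\label{T3}
Let $M=\T^n$ with $n\geq2$. Suppose that $\alpha\in\R^m$ is non-resonant and
\begin{equation}\label{res}
\liminf_{k\in\Z^m,\ |k|\to\infty}|k|^{(m+3)/2}\,\|k\cdot\alpha\|<\infty.
\end{equation}
Then there is a $C^\infty$ Hamiltonian $H=\frac12|p|^2+V(x,t,\theta)$ such that $w+\lambda t$ is unbounded for every $\theta$, every $\lambda\in\R$ and every viscosity solution $w$ of \eqref{E} on $\T^n\times[0,+\infty)$.

If $m\geq3$, then \eqref{res} holds for all $\alpha$, and for each $R>0$ a single $V$ has this property for almost every $\alpha$ with $|\alpha|\leq R$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} is therefore false with four or more frequencies. For $m=1$, condition \eqref{res} holds for some Diophantine numbers, so ``almost every'' cannot be replaced by ``Diophantine''. We do not settle the case of exactly three frequencies. There we only prove that $w+\lambda t=O(t^\epsilon)$ for every $\epsilon>0$ and almost every $\alpha$; see Remark \ref{three}.
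\end{remark}

The proof of Theorem \ref{T1} rests on a H\"older estimate in $\theta$ for the minimal action which is uniform in the length of the time interval. To move the phase by $\delta$, we remove an almost closed loop near the beginning of a minimizer and insert one of the same duration near its end. If this duration $j$ satisfies $j\alpha\approx\delta$, the long middle part of the curve sees almost its original phase. Such loops exist for most $\alpha$, because the action over $N$ periods hardly changes when $\alpha$ moves by much less than $N^{-3/2}$.

Cutting and rearranging minimizers is an idea of Burago \cite{Bu}. Our exclusion of frequencies uses the $L^2$ method of the projection theorems of Marstrand and Kaufman \cite{Mar,Ka}. Theorem \ref{T2} comes from a fixed point theorem for non-expansive cocycles in an arbitrary Banach space. Its proof adapts an argument of DeMarr \cite{De}; for strictly convex spaces, results of this kind go back to Ishii \cite{I1}.

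Section 2 contains the preliminary estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections 3 and 4. Section 5 gives the example which proves Theorem \ref{T3}.

\section{Preliminaries}

In Sections 2 and 3 we fix $R\geq1$ and consider $|\alpha|\leq R$. Unless stated otherwise, $C$ and $c$ are positive constants which depend only on $M$, $H$ and $R$.

\subsection{The minimal action}

Let $L(x,t,\theta,v)$ be the Legendre transform of $H$ in $p$. For $t>0$ put
\[
A^t_{\alpha,\theta}(x,y)=\min\Big\{\int_0^tL(\gamma(s),s,\theta+\alpha s,\dot\gamma(s))\,ds:\ \gamma(0)=x,\ \gamma(t)=y\Big\}.
\]
The viscosity solution of \eqref{E} with initial datum $\varphi\in C(M)$ is
\[
w(y,t)=\min_x\{\varphi(x)+A^t_{\alpha,\theta}(x,y)\}.
\]
By (H3) the energy of an extremal changes at most exponentially. So extremals are complete, and minimizers exist and are $C^2$ extremals \cite{Mat}. On each unit interval a minimizer has bounded action, hence bounded energy at some instant, hence bounded energy throughout. Thus minimizers have speed at most $C$ when $t\geq1$. This gives the following standard facts; see \cite{Fa,CIS}.

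\begin{proposition}\label{basic}
Let $N\geq1$ be an integer.
\begin{itemize}
\item[(1)] For $t\geq1$, $A^t_{\alpha,\theta}(x,y)$ is $C$-Lipschitz in $(x,y)$. For $1\leq t\leq2$ it is bounded by $C$ and is $C$-Lipschitz in $(x,y,t,\theta)$.
\item[(2)] For $t>0$,
\[
A^{N+t}_{\alpha,\theta}(x,y)=\min_z\{A^N_{\alpha,\theta}(x,z)+A^t_{\alpha,\theta+N\alpha}(z,y)\}.
\]
\item[(3)] If $\gamma$ minimizes $A^N_{\alpha,\theta}(x,y)$, then for all $a,b\in\R^m$,
\[
A^N_{\alpha+b,\theta+a}(x,y)\leq A^N_{\alpha,\theta}(x,y)+\int_0^N(a+sb)\cdot\partial_\theta L\,ds+CN(|a|+N|b|)^2,
\]
where $\partial_\theta L$ is evaluated at $(\gamma(s),s,\theta+\alpha s,\dot\gamma(s))$.
\end{itemize}
\end{proposition}

For (3), use $\gamma$ as a competitor and apply Taylor's formula in $\theta$.

Fix $x_0\in M$ and let $a_N(\theta)=A^N_{\alpha,\theta}(x_0,x_0)$. By (1) and (2), $|A^N_{\alpha,\theta}-a_N(\theta)|\leq C$ and
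\begin{equation}\label{add}
|a_{N+K}(\theta)-a_N(\theta)-a_K(\theta+N\alpha)|\leq C.
\end{equation}
So the sequence $\int a_N\,d\theta$ is additive up to $C$, and it stays within $C$ of $-N\lambda(\alpha)$ for some number $\lambda(\alpha)$. Therefore
\begin{equation}\label{lam}
|A^N_{\alpha,\theta}(x,y)+N\lambda(\alpha)|\leq C+\osc a_N.
\end{equation}

\subsection{Translations on the circle}

From here to the end of Section 3, $m=1$. Let
\[
\mathcal D_R=\{\alpha\in[-R,R]:\ \|k\alpha\|\geq R^{-1}k^{-9/8}\ \text{ for all }k\geq1\}.
\]
The union of these sets over integers $R\geq1$ has full measure.

\begin{proposition}\label{dense}
If $\alpha\in\mathcal D_R$, any $K$ consecutive points of an orbit of $\theta\mapsto\theta+\alpha$ are $CK^{-8/9}$-dense in $\T$.
\end{proposition}

\begin{proof}
Dirichlet's theorem gives coprime $p,q$ with $1\leq q\leq K$ and $|q\alpha-p|<1/K$. Then $q\geq(K/R)^{8/9}$. For $0\leq k<q$ the point $k\alpha$ is within $1/q$ of $kp/q$, so these points are $2/q$-dense.
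\end{proof}

For an integer $N\geq2$ we use the two scales
\[
r=N^{-7/10},\qquad r'=N^{-4/5}.
\]
A finite set $E\subset\Z$ is called \emph{$(N,\alpha)$-good} if for every $\delta\in[-r,r]$ there are $s,s'\in E$ with
\[
\|\delta-(s'-s)\alpha\|\leq r'.
\]

\begin{proposition}\label{proj}
Let $I$ be an interval of length $N^{-8/5}$ which meets $\mathcal D_R$, and let $E\subset\Z$ be a finite set with at least $\mu N$ elements, $\mu>0$. Then $E$ is $(N,\alpha)$-good for all $\alpha\in I$ outside a set of measure at most $C\mu^{-1}N^{-1/10}|I|$.
\end{proposition}

\begin{proof}
Let $F(\beta)=(\#E)^{-1}\sum_{s\in E}e^{2\pi is\beta}$, so that $\int_0^1|F|^2\leq(\mu N)^{-1}$. Let $\phi$ be the probability density on $\T$ obtained by averaging the uniform densities on the arcs of length $r'$ centered at $s\alpha$, $s\in E$.

Suppose that $E$ is not $(N,\alpha)$-good. Then $\phi$ and $\phi(\cdot-\delta)$ have disjoint supports for some $|\delta|\leq r$. Since $\|\phi\|_{L^2}\geq1$, Parseval's identity gives
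\begin{equation}\label{energy}
2\leq\|\phi-\phi(\cdot-\delta)\|_{L^2}^2\leq C\sum_{k\geq1}\eta(k)|F(k\alpha)|^2,
\end{equation}
where $\eta(k)=\min\{(kr)^2,1,(kr')^{-2}\}$.

We average the right side over $I$. Choose $\alpha_I\in I\cap\mathcal D_R$, and let $K$ be a power of $2$. The numbers $k\alpha_I-l$ with $K\leq k<2K$ and $l\in\Z$ are $R^{-1}K^{-9/8}$-separated. If $\beta+l\in kI$, then $k\alpha_I-l$ is within $2K|I|$ of $\beta$. Hence the intervals $kI$, $K\leq k<2K$, cover each point of $\T$ at most $1+CK^{17/8}|I|$ times in total. It follows that
\[
\frac1{|I|}\int_I\sum_{K\leq k<2K}|F(k\alpha)|^2d\alpha
\leq\frac1{K|I|}\sum_{K\leq k<2K}\int_{kI}|F|^2
\leq\frac C{\mu N}\Big(\frac1{K|I|}+K^{9/8}\Big).
\]
Multiply by $\eta(K)$ and sum over the powers of $2$. The mean over $I$ of the sum in \eqref{energy} is then at most
\[
\frac C{\mu N}\Big(\frac r{|I|}+(r')^{-9/8}\Big)=2C\mu^{-1}N^{-1/10}.
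\]
Markov's inequality finishes the proof.
\end{proof}

\subsection{Two key lemmas}

The first lemma shows that the action deviates very slowly from linear growth.

\begin{lemma}\label{slow}
For $\alpha\in\mathcal D_R$, all $\theta,x,y$ and all integers $N\geq1$,
\[
|A^N_{\alpha,\theta}(x,y)+N\lambda(\alpha)|\leq C\log\log(N+10).
\]
\end{lemma}

\begin{proof}
Put $D_N=\max_{K\leq N}\osc a_K$, and let $\theta_*$ be a minimum point of $a_N$. In Proposition \ref{basic}(3) with $\theta=\theta_*$ and $b=0$, the term linear in $a$ must vanish. Hence
\[
a_N(\theta)\leq\min a_N+CN\|\theta-\theta_*\|^2.
\]
Applying \eqref{add} in both orders gives, for $1\leq k\leq K$,
\[
a_N(\theta)\leq a_N(\theta+k\alpha)+a_k(\theta)-a_k(\theta+N\alpha)+C\leq a_N(\theta+k\alpha)+D_K+C.
\]
Therefore
\begin{equation}\label{rec}
\osc a_N\leq D_K+C+CN\max_\theta\min_{1\leq k\leq K}\|\theta+k\alpha-\theta_*\|^2.
\end{equation}
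For $K=\lceil N^{9/16}\rceil$, the last term is bounded by Proposition \ref{dense}. So $D_N\leq D_{\lceil N^{9/16}\rceil}+C$. Iterating gives $D_N\leq C\log\log(N+10)$, and we conclude by \eqref{lam}.
\end{proof}

\begin{remark}\label{three}
Inequality \eqref{rec} holds for every $m$. For almost every $\alpha\in\R^2$ and each $\epsilon>0$, orbit segments of length $K$ are $O(K^{(\epsilon-1)/2})$-dense in $\T^2$, by the discrepancy bound of \cite{Sc}. Taking $K=\lceil N/2\rceil$ gives $D_N\leq D_{\lceil N/2\rceil}+O(N^\epsilon)$. So with three frequencies every solution satisfies $w+\lambda t=O(t^\epsilon)$.
\end{remark}

The second lemma shows that the Lipschitz constant of $A^N$ in $\theta$ is about $\sqrt N$ rather than $N$, and in $\alpha$ about $N^{3/2}$ rather than $N^2$.

\begin{lemma}\label{stable}
Let $N$ be large, and let $K$ be an integer with $1\leq K\leq4N$. If $\alpha,\alpha'\in\mathcal D_R$ and
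\[
\|\theta-\theta'\|+N|\alpha-\alpha'|\leq4N^{-3/5},
\]
then $\|A^K_{\alpha,\theta}-A^K_{\alpha',\theta'}\|_\infty\leq N^{-1/20}$.
\end{lemma}

\begin{proof}
Let $\gamma$ minimize $A^K_{\alpha,\theta}(x,y)$, and put $P(s)=\int_s^K\partial_\theta L\,dt$ along $\gamma$. For an integer $0\leq j<K$, the restriction of $\gamma$ to $[j,K]$ minimizes $A^{K-j}_{\alpha,\theta+j\alpha}(\gamma(j),y)$. Lemma \ref{slow} and Proposition \ref{basic}(3) give
\[
-C\log N\leq aP(j)+CNa^2\qquad\text{for all }a\in\R.
\]
Take $a=\pm N^{-1/2}$. Since $\partial_\theta L$ is bounded along $\gamma$, we get $|P(s)|\leq C\sqrt N\log N$ for all real $s\in[0,K]$. Also
\[
\int_0^K(a+sb)\,\partial_\theta L\,ds=aP(0)+b\int_0^KP(s)\,ds.
\]
A second use of Proposition \ref{basic}(3) now gives
\[
A^K_{\alpha',\theta'}(x,y)-A^K_{\alpha,\theta}(x,y)\leq CN^{-1/10}\log N+CN^{-1/5}\leq N^{-1/20}.
\]
The two pairs of parameters play symmetric roles, so the lemma follows.
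\end{proof}

\section{Proof of Theorem \ref{T1}}

It suffices to treat almost every $\alpha\in\mathcal D_R$. Steps 1--3 prove the estimate
\begin{equation}\label{main}
\sup_{\ell\geq1}\|A^\ell_{\alpha,\theta}-A^\ell_{\alpha,\theta'}\|_\infty\leq C_\alpha\|\theta-\theta'\|^\sigma,
\end{equation}
where $\ell$ runs over the integers. Steps 4 and 5 deduce the theorem from it.

\medskip
\noindent{\bf Step 1:} We choose a small family of reference curves and discard a null set of frequencies.

Let $N$ be a large power of $2$ and put $\epsilon=N^{-\sigma}$. Note that $N^{-1/20}\leq\epsilon$. Fix an $\epsilon$-dense set $\Gamma\subset M$ with at most $C\epsilon^{-n}$ points. Divide $\R$ into intervals of length $N^{-8/5}$. For each of these intervals $I$ which meets $\mathcal D_R$, fix $\alpha_I\in I\cap\mathcal D_R$ and write
\[
\lambda_I=\lambda(\alpha_I),\qquad B^K_s=A^K_{\alpha_I,\,s\alpha_I}.
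\]
For each $\xi=(y,z)\in\Gamma^2$ fix a minimizer $\gamma_\xi:[0,N]\to M$ of $B^N_0(y,z)$. For integers $1\leq s<N$ put
\[
b_\xi(s)=B^s_0(y,\gamma_\xi(s))+s\lambda_I.
\]
By Lemma \ref{slow}, $|b_\xi(s)|\leq C\log N$.

Given $\xi_1,\xi_2\in\Gamma^2$, the pigeonhole principle provides a set $E(I,\xi_1,\xi_2)\subset\{1,\dots,N-1\}$ on which each of the four functions
\[
\gamma_{\xi_1},\quad\gamma_{\xi_2},\quad b_{\xi_1},\quad b_{\xi_2}
\]
varies by at most $\epsilon$, and which has at least $\mu N$ elements, where $\mu=c\,\epsilon^{2n+2}(\log N)^{-2}$. These sets depend on $I$, but not on the position of $\alpha$ in $I$.

For each $I$ there are at most $C\epsilon^{-4n}$ such sets. By Proposition \ref{proj}, all of them are $(N,\alpha)$-good, except for $\alpha$ in a subset of $I$ of measure at most
\[
C\epsilon^{-6n-2}(\log N)^2N^{-1/10}|I|\leq CN^{-1/50}(\log N)^2|I|.
\]
Sum over $I$, and then over the powers $N$ of $2$. By the Borel--Cantelli lemma, almost every $\alpha\in\mathcal D_R$ has the following property: for each power of two $N\geq N_0(\alpha)$, all the sets attached to the interval $I\ni\alpha$ are $(N,\alpha)$-good. We fix such an $\alpha$ and write $A^t_\theta=A^t_{\alpha,\theta}$.

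\medskip
\noindent{\bf Step 2:} For an integer $\ell_0\geq1$ define
\[
\omega(\rho)=\sup\{\|A^\ell_\theta-A^\ell_{\theta'}\|_\infty:\ 1\leq\ell\leq\ell_0,\ \|\theta-\theta'\|\leq\rho\}.
\]
We show that for all sufficiently large powers $N$ of $2$,
\begin{equation}\label{step}
\omega(r)\leq\omega(r')+C\epsilon.
\end{equation}
Neither $C$ nor the lower bound on $N$ depends on $\ell_0$.

Fix $x,y\in M$, $\theta\in\T$, $|\delta|\leq r$ and $\ell\leq\ell_0$. By symmetry, it is enough to prove
\begin{equation}\label{goal}
A^\ell_{\theta+\delta}(x,y)\leq A^\ell_\theta(x,y)+\omega(r')+C\epsilon.
\end{equation}
For $\ell\leq4N$ this follows from Lemma \ref{stable}, so let $\ell>4N$. Proposition \ref{dense} gives integers
\[
t_1\in[1,N],\qquad t_2\in[\ell-2N,\ell-N-1],\qquad\text{with }\|\theta+t_i\alpha\|\leq N^{-3/5}.
\]
Put $K=t_2-t_1-N\geq1$ and $K'=\ell-t_2-N\in[1,N]$.

Let $\gamma$ minimize $A^\ell_\theta(x,y)$. Choose $\xi_i=(y_i,z_i)\in\Gamma^2$ with $y_i$ within $\epsilon$ of $\gamma(t_i)$ and $z_i$ within $\epsilon$ of $\gamma(t_i+N)$. Cut $\gamma$ at these four times. By Proposition \ref{basic}(1) and Lemma \ref{stable},
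\begin{equation}\label{old}
\begin{split}
A^\ell_\theta(x,y)\geq{}&A^{t_1}_\theta(x,y_1)+B^N_0(y_1,z_1)+A^K_{\theta+(t_1+N)\alpha}(z_1,y_2)\\
&+B^N_0(y_2,z_2)+A^{K'}_{\theta+(t_2+N)\alpha}(z_2,y)-C\epsilon.
\end{split}
\end{equation}
Write $\gamma_i=\gamma_{\xi_i}$ and $b_i=b_{\xi_i}$. Since $E(I,\xi_1,\xi_2)$ is good, it contains $s,s'$ such that
\[
\delta'=\delta-(s'-s)\alpha\qquad\text{satisfies}\qquad\|\delta'\|\leq r'.
\]
We build a competitor for $A^\ell_{\theta+\delta}(x,y)$ from seven minimizing pieces.
\[
\begin{array}{c|c|c|c|l}
\text{piece}&\text{from}&\text{to}&\text{duration}&\text{initial phase}\\\hline
1&x&y_1&t_1&\theta+\delta\\
2&y_1&\gamma_1(s)&s&\theta+t_1\alpha+\delta\\
3&\gamma_1(s)&z_1&N-s'&\theta+(t_1+s')\alpha+\delta'\\
4&z_1&y_2&K&\theta+(t_1+N)\alpha+\delta'\\
5&y_2&\gamma_2(s')&s'&\theta+t_2\alpha+\delta'\\
6&\gamma_2(s')&z_2&N-s&\theta+(t_2+s)\alpha+\delta\\
7&z_2&y&K'&\theta+(t_2+N)\alpha+\delta
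\end{array}
\]
The durations are positive integers with sum $\ell$. The phases follow from the identity $s\alpha+\delta=s'\alpha+\delta'$. We compare these pieces with the five terms of \eqref{old}.

By Lemma \ref{stable}, pieces 1 and 7 exceed the first and last terms by at most $\epsilon$ each. By the definition of $\omega$, piece 4 exceeds the middle term by at most $\omega(r')$.

The initial phases of pieces 2, 3, 5 and 6 are within $3N^{-3/5}$ of $0$, $s'\alpha_I$, $0$ and $s\alpha_I$ respectively. Moreover $N|\alpha-\alpha_I|\leq N^{-3/5}$. So Lemma \ref{stable} applies to all four. Since $\gamma_1(s)$ is within $\epsilon$ of $\gamma_1(s')$ and $\gamma_1$ is a minimizer, the total action of pieces 2 and 3 is at most
\begin{multline*}
B^s_0(y_1,\gamma_1(s))+B^{N-s'}_{s'}(\gamma_1(s'),z_1)+C\epsilon\\
=B^N_0(y_1,z_1)+b_1(s)-b_1(s')+(s'-s)\lambda_I+C\epsilon.
\end{multline*}
In the same way, the total action of pieces 5 and 6 is at most
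\[
B^N_0(y_2,z_2)+b_2(s')-b_2(s)-(s'-s)\lambda_I+C\epsilon.
\]
The terms containing $\lambda_I$ cancel, and $|b_i(s)-b_i(s')|\leq\epsilon$. Adding the seven actions and using \eqref{old} proves \eqref{goal}, and hence \eqref{step}.

\medskip
\noindent{\bf Step 3:} We prove \eqref{main}.

For $N\geq2^7$ we have $N^{-4/5}\leq(2N)^{-7/10}$. So \eqref{step} gives
\[
\omega(N^{-7/10})\leq\omega\big((2N)^{-7/10}\big)+CN^{-\sigma}.
\]
Because $\ell_0$ is finite, $\omega(\rho)\to0$ as $\rho\to0$. Summing over $N,2N,4N,\dots$ yields $\omega(N^{-7/10})\leq CN^{-\sigma}$ for all large powers $N$ of $2$. The function $\omega$ is non-decreasing and subadditive. Hence $\omega(\rho)\leq C_\alpha\rho^\sigma$ for $\rho\leq1$, with $C_\alpha$ independent of $\ell_0$. This is \eqref{main}.

Put $\lambda=\lambda(\alpha)$. From \eqref{main} and \eqref{lam} we also get
\begin{equation}\label{bdd}
\sup_{N,\theta}\|A^N_\theta+N\lambda\|_\infty<\infty.
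\end{equation}

\medskip
\noindent{\bf Step 4:} We construct the quasi-periodic solution.

Let $T^0_\theta$ be the identity, and for $t>0$ let
\[
T^t_\theta\varphi(y)=\min_x\{\varphi(x)+A^t_\theta(x,y)\}+\lambda t.
\]
These operators are non-expansive, commute with infima, and satisfy $T^{N+t}_\theta=T^t_{\theta+N\alpha}T^N_\theta$ for integers $N\geq0$.

By \eqref{main}, \eqref{bdd} and Proposition \ref{basic}(1), the functions $T^N_{\theta-N\alpha}0\,(y)$, $N\geq1$, are uniformly bounded, uniformly Lipschitz in $y$ and uniformly $\sigma$-H\"older in $\theta$. The same is true of
\[
v_K(\theta)=\inf_{N\geq K}T^N_{\theta-N\alpha}0.
\]
The $v_K$ increase, so they converge uniformly to a function $U_0(\theta)$ with the same regularity. From $T^1_\theta v_K(\theta)=v_{K+1}(\theta+\alpha)$ we obtain $T^1_\theta U_0(\theta)=U_0(\theta+\alpha)$.

For $t\geq0$ define
\[
U(\cdot,t,\theta)=T^t_{\theta-\alpha t}\,U_0(\theta-\alpha t).
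\]
The invariance of $U_0$ shows that $U$ is $1$-periodic in $t$, and we extend it periodically. Proposition \ref{basic}(1), applied for $1\leq t\leq2$, shows that $U$ is $\sigma$-H\"older. Finally $U(\cdot,t,\theta+\alpha t)=T^t_\theta U_0(\theta)$ for $t\geq0$. Thus $U(x,t,\theta+\alpha t)-\lambda t$ solves \eqref{E} for $t>0$. As $\theta$ is arbitrary, it solves \eqref{E} for all $t$. This proves (1).

\medskip
\noindent{\bf Step 5:} We prove the convergence of all solutions.

On $\T\times C(M)$ consider the map $\Psi(\theta,\varphi)=(\theta+\alpha,T^1_\theta\varphi)$ and the distance
\[
d_*\big((\theta,\varphi),(\theta',\varphi')\big)=\|\theta-\theta'\|+\sup_{N\geq0}\|T^N_\theta\varphi-T^N_{\theta'}\varphi'\|_\infty.
\]
By \eqref{main}, $d_*$ defines the product topology. By construction, $\Psi$ is non-expansive for $d_*$.

Let $z=(\theta,\varphi)$, where $\varphi$ is the initial datum of $w$. The orbit of $z$ is relatively compact, by \eqref{bdd} and Proposition \ref{basic}(1). So its $\omega$-limit set $Z$ is compact and $\Psi(Z)=Z$. A non-expansive surjection of a compact metric space is an isometry. Hence $\Psi|_Z$ is a bijective isometry.

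Choose $N_i\to\infty$ with $\Psi^{N_i}z\to z_\infty\in Z$. After passing to a subsequence, $(\Psi|_Z)^{-N_i}z_\infty\to z_*\in Z$. Then $d_*(\Psi^{N_i}z,\Psi^{N_i}z_*)\to0$. Since $d_*(\Psi^Nz,\Psi^Nz_*)$ is non-increasing in $N$, it tends to $0$. In particular the full orbit of $z_*$ in $Z$ has the form $(\theta+N\alpha,\varphi_N)$, $N\in\Z$. Define
\[
u(\cdot,N+t)=T^t_{\theta+N\alpha}\varphi_N,\qquad N\in\Z,\ t\geq0.
\]
This is consistent, $u-\lambda t$ solves \eqref{E} on $M\times\R$, and $w+\lambda t-u\to0$ uniformly in $x$.

It remains to see that $u$ is almost periodic. Given $\eta>0$, choose an $\eta$-net $\Psi^{j_1}z_*,\dots,\Psi^{j_k}z_*$ of the orbit of $z_*$. For every integer $N$, one of the integers $j=N-j_i$ satisfies $d_*(\Psi^jz_*,z_*)\leq\eta$. So such integers $j$ are relatively dense. For each of them, $d_*(\Psi^{N+j}z_*,\Psi^Nz_*)\leq\eta$ for all $N\in\Z$. Proposition \ref{basic}(1) then gives $\sup|u(x,t+j)-u(x,t)|\leq C\eta$. This proves (2). \qed

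\section{Proof of Theorem \ref{T2}}

We first prove an abstract result.

\begin{proposition}\label{fix}
Let $(\theta,t)\mapsto\theta\cdot t$ be a minimal flow on a compact metric space $\Omega$, and let $X$ be a Banach space. Let $T^t_\theta:X\to X$, $t\geq0$, be non-expansive maps such that $T^{t+s}_\theta=T^s_{\theta\cdot t}T^t_\theta$ and $T^t_\theta v$ is continuous in $\theta$. Assume that
\begin{itemize}
\item[(i)] $\bigcup_\theta T^1_\theta(B)$ is relatively compact for every bounded $B\subset X$;
\item[(ii)] some trajectory $\{T^t_\theta v:t\geq1\}$ is bounded.
\end{itemize}
Then there is a continuous map $U:\Omega\to X$ with $T^t_\theta U(\theta)=U(\theta\cdot t)$ for all $\theta$ and all $t\geq0$.
\end{proposition}

\begin{proof}
Write $\Psi^t(\theta,v)=(\theta\cdot t,T^t_\theta v)$. For $Y\subset\Omega\times X$ let $Y_\theta$ be its fiber over $\theta$. If $Y$ is non-empty, bounded and forward invariant, then by (i) the set
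\[
Z=Z(Y)=\bigcap_{t\geq1}\overline{\Psi^tY}
\]
is non-empty and compact, and $T^t_\theta Z_\theta=Z_{\theta\cdot t}$.

\medskip
\noindent{\bf Step 1:} We show that $Z_\theta$ has constant diameter and depends continuously on $\theta$ in the Hausdorff distance.

Let $P_\epsilon(\theta)$ be the largest cardinality of a subset of $Z_\theta$ with mutual distances at least $\epsilon$. Each set $\{P_\epsilon\geq k\}$ is closed, because $Z$ is compact. It is backward invariant, because $Z_{\theta\cdot t}$ is a non-expansive image of $Z_\theta$. By minimality it is empty or equal to $\Omega$. So $P_\epsilon$ is constant. In particular all fibers are non-empty and have the same diameter.

Suppose that $\theta_i\to\theta$ and $Z_{\theta_i}\to Z'$. Then $Z'\subset Z_\theta$, and for every $\epsilon$ the set $Z'$ contains $P_\epsilon$ points with mutual distances at least $\epsilon$. If some point of $Z_\theta$ were at distance $\epsilon>0$ from $Z'$, we could add it and exceed $P_\epsilon$. So $Z'=Z_\theta$, which proves continuity.

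\medskip
\noindent{\bf Step 2:} We find $Y$ for which the fibers of $Z(Y)$ are points.

Let $\mathcal F$ be the family of non-empty, closed, bounded, forward invariant subsets of $\Omega\times X$ with convex fibers. For $Z$ as above and $\rho\geq0$ put
\[
Z^\rho=\{(\theta,v):\ \|v-z\|_X\leq\rho\ \text{ for all }z\in Z_\theta\}.
\]
This set is bounded and has convex fibers. It is closed by Step 1, and forward invariant because $T^t_\theta Z_\theta=Z_{\theta\cdot t}$. Starting from the trajectory in (ii) and taking $\rho$ large, we see that $\mathcal F$ is non-empty.

A chain in $\mathcal F$ has non-empty intersection, since the sets $\overline{\Psi^1Y}\subset Y$ are compact. By Zorn's lemma $\mathcal F$ has a minimal element $Y$. Let $Z=Z(Y)\subset Y$, and suppose that its fibers have diameter $D>0$.

Take a subset of some $Z_\theta$ with $P=P_{D/2}$ points at mutual distances at least $D/2$, and let $v\in Y_\theta$ be their barycenter. Each $z\in Z_\theta$ is within $D/2$ of one of these points and within $D$ of the others. Hence $\|v-z\|_X\leq\rho:=D-D/(2P)$. So $Y\cap Z^\rho\in\mathcal F$, and minimality gives $Z\subset Y\subset Z^\rho$. This contradicts $\rho<D$.

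Thus $Z$ is the graph of a map $U$, which is continuous because $Z$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\Omega$ be the hull of $G$, that is, the closure of its time translates. It is compact, translation in time is a minimal almost periodic flow on it, and all its elements satisfy (G1) and (G2) with the same constants. If $U$ is continuous on $\Omega$, then $t\mapsto U(G\cdot t)$ is almost periodic, with frequency module contained in that of $G$.

By the standard theory \cite{CIL,Ba}, each $\theta\in\Omega$ has a comparison principle and a solution operator $T^t_\theta$ on $C(\T^n)$, and $T^t_\theta\varphi$ is continuous in $(t,\theta)$. Monotonicity in $u$ makes $T^t_\theta$ non-expansive. It also gives
\[
\|T^t_\theta\varphi\|_\infty\leq\|\varphi\|_\infty+t\sup|G(\cdot,\cdot,0,0)|.
\]
We use the following theorem of Cannarsa and Cardaliaguet \cite{CC}. If a continuous Hamiltonian lies between $\Lambda^{-1}|p|^q-\Lambda$ and $\Lambda|p|^q+\Lambda$ with $q>1$, then its bounded continuous viscosity solutions $w$ are H\"older continuous away from the initial time, with constants depending only on $n,q,\Lambda$, the time interval and $\sup|w|$. Applying it to the Hamiltonian $\theta(x,t,p,w(x,t))$ gives hypothesis (i) for $X=C(\T^n)$.

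A bounded solution gives (ii). Then $U(G\cdot t)$, with $U$ from Proposition \ref{fix}, is an almost periodic solution. The converse is immediate, so (2) is proved.

For (1), the operators commute with the addition of constants, and we take $X=C(\T^n)/\R$. Comparison with the Hopf--Lax solutions for the two bounds in (G2) shows that $\osc T^1_\theta\varphi$ is bounded independently of $\theta$ and $\varphi$. So (ii) holds as well as (i). Take the representative of $U(\theta)$ which vanishes at a fixed point. Then
\[
T^t_\theta U(\theta)=U(\theta\cdot t)-a(t,\theta),
\]
where $a$ is continuous and $a(t+s,\theta)=a(t,\theta)+a(s,\theta\cdot t)$. Put $\hat c(\theta)=a(1,\theta)$ and $b(\theta)=\int_0^1a(s,\theta)\,ds$. Then
\[
\int_0^t\hat c(\theta\cdot s)\,ds=\int_t^{t+1}a(s,\theta)\,ds-b(\theta)=a(t,\theta)+b(\theta\cdot t)-b(\theta).
\]
Hence $(U+b)(\theta\cdot t)-\int_0^t\hat c(\theta\cdot s)\,ds$ is a solution for $t>0$. As $\theta$ is arbitrary, it is a solution for all $t$. So $v(\cdot,t)=(U+b)(G\cdot t)$ and $c(t)=\hat c(G\cdot t)$ have the required properties.

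For \eqref{E}, take for $\Omega$ the closure of the line $(t,\theta+\alpha t)$ in $\T^{1+m}$, and take $X=C(M)/\R$. Hypotheses (i) and (ii) follow from Proposition \ref{basic}(1), which holds for any initial time. The rest of the argument is the same.
\end{proof}

\section{An example}

We prove Theorem \ref{T3}. In the example a minimizer chooses freely between two sites once in each period. The minimal action is then a Birkhoff sum of a function with a corner along a sphere. Throughout, $|\alpha|\leq R$.

\medskip
\noindent{\bf Step 1:} We construct a horseshoe generated by a gradient field.

Let $Q=[0,\frac12]$, $Q_0=[0,\frac16]$ and $Q_1=[\frac13,\frac12]$. Let $\psi_i:Q\to Q_i$ be the increasing affine bijections, and put $Y_i=Q\times Q_i\times\T^{n-2}$.

During the time interval $[\frac14,\frac34]$ we move $Y_i$ in two stages, by linear interpolation with a smooth time parameter which is constant near the ends of each stage. First $x_1$ goes to $\psi_i(x_1)$. Then $x_2$ goes to $\psi_i^{-1}(x_2)$. The two moving sets stay disjoint: $x_2$ separates them in the first stage and $x_1$ in the second.

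On each moving set the velocity is affine with a diagonal linear part, so it is a gradient. Using cut-off functions we obtain $S\in C^\infty(\T^n\times\T)$, vanishing for $t\notin[\frac14,\frac34]$ modulo $1$, such that $\dot x=\nabla S(x,t)$ produces this motion. For every word $i_0\dots i_{N-1}$ in $\{0,1\}$, some orbit rests in $Y_{i_j}$ during $[j,j+\frac14]$ for all $0\leq j<N$. Indeed, it suffices to start with $x_1\in Q$ and $x_2\in\psi_{i_0}\circ\dots\circ\psi_{i_{N-1}}(Q)$.

\medskip
\noindent{\bf Step 2:} We define the Hamiltonian and compute its minimal action.

Choose the following smooth functions.
\begin{itemize}
\item $\zeta:\T^n\to[0,1]$, equal to $i$ on an open neighborhood $O_i$ of $Y_i$.
\item $W:\T^n\to[0,\infty)$, zero on $Y_0\cup Y_1$ and positive outside $O_0\cup O_1$.
\item A probability density $\chi$ supported in an interval of length at most $1/(20R)$ inside $(0,\frac14)$. Let $\bar t$ and $\varsigma$ be its mean and variance. We extend $\chi$ periodically.
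\item $f:\T^m\to\R$, equal to $\|\theta\|^2$ for $\|\theta\|\leq\frac25$ and at least $\frac4{25}$ elsewhere.
\end{itemize}
For $\rho\in[\frac1{10},\frac15]$ and small $\kappa>0$ let
\[
\tilde L=\tfrac12|v-\nabla S|^2+\chi(t)\big[W(x)+\kappa\zeta(x)(f(\theta)-\rho^2)\big].
\]
The Lagrangian $L=\tilde L+\partial_tS+v\cdot\nabla S$ has the form $\frac12|v|^2-V(x,t,\theta)$, and this defines $V$. Since $S$ vanishes at integer times, $L$ and $\tilde L$ have the same actions between integer times.

Put $\varrho=(\rho^2-\varsigma|\alpha|^2)^{1/2}>0$. The integral $\int_0^1\chi(t)(f(\theta+\alpha t)-\rho^2)\,dt$ equals $\|\theta+\bar t\alpha\|^2-\varrho^2$ when $\|\theta+\bar t\alpha\|\leq\frac3{10}$, and it is positive otherwise. So $\kappa$ times the minimum of this integral and $0$ is
\[
g(\theta)=-\kappa\big(\varrho^2-\|\theta+\bar t\alpha\|^2\big)_+.
\]

We claim that every curve $\gamma:[0,1]\to\T^n$ with initial phase $\theta$ has $\tilde L$-action at least $g(\theta)$. This is clear if $\gamma([0,\frac14])$ lies in $O_0$ or in $O_1$. Otherwise $\gamma([0,\frac14])$ meets the compact complement of $O_0\cup O_1$, where $W>0$. In that case
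\[
\int_0^{1/4}\big(\tfrac12|\dot\gamma|^2+\chi W(\gamma)\big)dt\geq c_0
\]
for a constant $c_0>0$. Fix $\kappa$ so that $\kappa(\max f+1)\leq c_0$. The action is then non-negative, and the claim follows.

Equality holds in each period along the orbit of Step 1 for which $i_j=1$ exactly when $g(\theta+j\alpha)<0$. Hence
\begin{equation}\label{birk}
\min_{x,y}A^N_{\alpha,\theta}(x,y)=\sum_{j=0}^{N-1}g(\theta+j\alpha).
\end{equation}

\medskip
\noindent{\bf Step 3:} We exclude bounded solutions.

Let $\alpha$ be non-resonant, and suppose that $w+\lambda t$ is bounded for some $\theta$, some $\lambda$ and some solution $w$. The minimum of $w(\cdot,N)$ differs from \eqref{birk} by at most $\|w(\cdot,0)\|_\infty$. So $g+\lambda$ has bounded Birkhoff sums along one orbit of a minimal rotation. By the Gottschalk--Hedlund theorem \cite{GH}, $g+\lambda=h(\cdot+\alpha)-h$ for a continuous function $h$. The Fourier coefficients of $h$ tend to zero, so
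\begin{equation}\label{small}
|\hat g(k)|=o(\|k\cdot\alpha\|)\qquad\text{as }|k|\to\infty.
\end{equation}
On the other hand, the Bochner--Riesz formula and the asymptotics of Bessel functions \cite[Chapter IV]{SW} give
\begin{align*}
|\hat g(k)|&=\frac\kappa\pi\Big(\frac\varrho{|k|}\Big)^{m/2+1}\big|J_{m/2+1}(2\pi\varrho|k|)\big|\\
&=\frac{\kappa\,\varrho^{(m+1)/2}}{\pi^2|k|^{(m+3)/2}}\Big(\Big|\cos\Big(2\pi\varrho|k|-\frac{(m+3)\pi}4\Big)\Big|+o(1)\Big).
\end{align*}

Assume \eqref{res}, and choose $|k_l|\to\infty$ with $|k_l|^{(m+3)/2}\|k_l\cdot\alpha\|$ bounded. Then \eqref{small} forces the cosine to tend to $0$ along $k_l$. This happens only for a null set of $\varrho$, because by the Riemann--Lebesgue lemma the mean of the squared cosine over any set of positive measure tends to $\frac12$. So \eqref{small} fails for almost every $\rho$. This proves the first statement of Theorem \ref{T3}.

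If $m\geq3$, Dirichlet's theorem gives infinitely many $k$ with $\|k\cdot\alpha\|\leq C|k|^{-m}\leq C|k|^{-(m+3)/2}$. So \eqref{res} holds for every $\alpha$. The set of pairs $(\rho,\alpha)$ which satisfy \eqref{small} is Borel, and its section over each non-resonant $\alpha$ is null. By Fubini's theorem there is $\rho$ for which \eqref{small} fails for almost every $|\alpha|\leq R$. The potential $V$ depends on $\rho$ and $R$ but not on $\alpha$, so the proof is complete. \qed

\end{document}
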